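\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \##1: #2.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Steady Shear Flows and a Sharp Mixing Threshold]{Steady Shear Flows and a Sharp Mixing Threshold in Parabolic-parabolic Patlak-Keller-Segel Systems}
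\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the parabolic-parabolic Patlak-Keller-Segel system on $\T^d$, $d\ge2$, in an incompressible flow. We show that one steady shear flow, for instance a Kolmogorov flow in an irrational direction, suppresses blow-up for all smooth data once its amplitude is large. We also determine when a small dissipation time is enough by itself. It gives a flow-independent bound in some $L^p$, $p>d/2$, if and only if the oscillation of the initial chemical density is less than $2\pi\sqrt{2/d}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}{\small\tableofcontents}

\section{Introduction}

We study the parabolic-parabolic Patlak-Keller-Segel (PKS) system on $\T^d=(\R/2\pi\Z)^d$, $d\geq2$:
\begin{equation}\label{PKS}
\left\{\begin{aligned}
&\pa_t n+U\cdot\na n+\na\cdot(n\na\cc)=\Delta n,\\
&\pa_t\cc+U\cdot\na\cc=\Delta\cc+n-\overline n,\\
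&n(0)=n_\ini,\qquad \cc(0)=\cc_\ini .
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$ and the chemical density $\cc$, and $\overline n$ is the spatial average of $n$. The data are always smooth. By a \emph{flow} we mean a divergence-free field $U\in L^\infty_{\rm loc}([0,\infty);C^\infty(\T^d))$. Replacing the second equation by $-\Delta\cc=n-\overline n$ gives the parabolic-elliptic system.

Without a flow, radial solutions of arbitrarily small mass can blow up in finite time in balls of dimension $d\ge3$ \cite{Winkler}. For the parabolic-elliptic system with $d=2,3$, the effect of a strong flow is well understood. A.~Kiselev and X.~Xu \cite{KX} proved that the relaxation enhancing flows of \cite{CKRZ} prevent blow-up. G.~Iyer, X.~Xu and A.~Zlato\v s \cite{IXZ} extended this to every flow with a small dissipation time. J.~Bedrossian and S.~He \cite{BH} treated shear flows, with a mass restriction when $d=3$. Y.~Feng, B.~Shi and W.~Wang \cite{FSW} removed the restriction by using planar helical flows.

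The system \eqref{PKS} is harder, because the flow steepens $\cc$ before it dissipates it. The first results \cite{He18,ZZZ} assume that the initial chemical gradient is small. S.~He \cite[Theorem 1.1]{HeI} proved that for arbitrary smooth data on $\T^3$ there are time-dependent flows for which the solution is global. These flows alternate between three directions, and their profiles move according to a construction of T.~Elgindi that speeds up dissipation. A toy model in \cite{HeI} suggests that steady shear flows dissipate too slowly for this purpose. The companion paper \cite{HeII} treats one time-dependent shear under a mass restriction. Recently X.~Chen, S.~Cui, W.~Wang and Y.~Zhang \cite{CCWZ} obtained a large-data result, with Navier-Stokes coupling, near the steady Couette flow on $\T\times\R$. That flow has no critical points, whereas every periodic profile has some.

Our first theorem shows that a fixed steady flow suffices, in every dimension. Write $x=(x',z)\in\T^{d-1}\times\T$. We call $v\in C^\infty(\T;\R^{d-1})$ \emph{nondegenerate} if, for every $k'\in\Z^{d-1}\setminus\{0\}$, all critical points of $k'\cdot v$ are nondegenerate. One example is $v(z)=\alpha\sin z$, where the entries of $\alpha$ are rationally independent. Another, for $d=3$, is $v(z)=(\sin z,\cos z)$.

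\begin{theorem}\label{thm:shear}
Let $d\ge2$, let $v$ be nondegenerate, and let $U=A\,(v(z),0)$. For all $n_\ini,\cc_\ini\in C^\infty(\T^d)$ and $p\in(d/2,\infty)$ there are $A_0$ and $M$ such that, for every $A\ge A_0$, the solution of \eqref{PKS} is globally smooth and $\sup_{t\ge0}\|n(t)\|_p\le M$.
\end{theorem}

It is natural to ask whether the structure of the flow matters at all, since it does not in \cite{IXZ}. Let $S_s^t$ be the solution operator of $\pa_tf+U\cdot\na f=\Delta f$. The \emph{dissipation time} of $U$ is
\[
\tau_*(U)=\inf\big\{h>0:\ \|S_s^{s+h}f\|_2\le\tfrac12\|f\|_2\ \text{ whenever } s\ge0,\ \overline f=0\big\}.
\]
Does a small dissipation time alone give a uniform bound for \eqref{PKS}? The answer is decided by $\osc\cc_\ini=\max\cc_\ini-\min\cc_\ini$.

\begin{theorem}\label{thm:below}
Let $d/2<p<\infty$ and $\osc\cc_\ini<2\pi/\sqrt p$. There are $\tau_0>0$ and $M$, depending only on $d$, $p$, $\osc\cc_\ini$ and $\|n_\ini\|_p$, with the following property. For every flow with $\tau_*(U)\le\tau_0$, the solution is globally smooth, $\sup_{t\ge0}\|n(t)\|_p\le M$, and $(n,\cc)$ converges to $(\overline n,\overline\cc)$ exponentially in $L^2$.
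\end{theorem}

\begin{theorem}\label{thm:above}
Let $1<p<\infty$, $0\le n_\ini\not\equiv0$ and $\osc\cc_\ini>2\pi/\sqrt p$. For all $\tau,M>0$ there are a flow with $\tau_*(U)\le\tau$ and a time $t\le\tau$ such that the solution is smooth on $[0,t]$ and $\|n(t)\|_p>M$.
\end{theorem}

Together these give an exact dichotomy.

\begin{cor}
Let $0\le n_\ini\not\equiv0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $p\in(d/2,\infty)$, $\tau_0>0$ and $M$ such that every flow with $\tau_*(U)\le\tau_0$ yields a global solution with $\sup_t\|n(t)\|_p\le M$.
\item[(ii)] $\osc\cc_\ini<2\pi\sqrt{2/d}$.
\end{enumerate}
\end{cor}

\begin{rmk}
A steady relaxation enhancing flow $u$ satisfies $\tau_*(Au)\to0$ as $A\to\infty$ \cite{CKRZ}. Thus under (ii) the conclusions of \cite{KX,IXZ} extend to \eqref{PKS}, with no restriction on $n_\ini$ or $\na\cc_\ini$. If $d\ge3$ and $\osc\cc_\ini>2\pi\sqrt{2/d}$, Theorem \ref{thm:above} inflates even the scale-invariant norm $L^{d/2}$.
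\end{rmk}

\begin{rmk}
Theorem \ref{thm:above} disproves the uniform bound, but it does not produce a singularity for a single flow. To our knowledge, finite-time singularities of the fully parabolic system are known only for radial solutions; see the discussion in \cite{HW}. We also do not decide whether every fixed steady relaxation enhancing flow works, at large amplitude, when (ii) fails.
\end{rmk}

\subsection{Sketch of the Proof}
We never estimate $\na\cc$ pointwise. Put $\LL=\pa_t+U\cdot\na-\Delta$. If $\psi>0$ satisfies $\LL\psi\ge\frac p4|\na\cc|^2\psi$, then $\int |n|^p\psi^{1-p}$ is nonincreasing, whatever the flow. So the task is to find a bounded supersolution $\psi$.

As in \cite{HeI}, we split $\cc$ into a passive part, which carries the data, and a forced part. The forced part is small in $L^\infty$ and is harmless. If the passive part $\theta$ has small enough oscillation, a cosine of $\theta$ is a supersolution, and this gives the constant $2\pi/\sqrt p$. Weights depending on the chemical are familiar in models with signal absorption \cite{Tao}. A trigonometric weight appears in \cite{ZT}, where it leads to the sufficient condition $\|\cc_\ini\|_\infty<\pi\sqrt{2/d}$ for such a model.

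For a shear flow and large data we use $e^{-|\theta|^2/2}$ instead, where $\theta$ is one Fourier mode of the passive part. The large gradients of $\theta$ sit in its phase, and the weight sees only its modulus. What survives the shear depends on $z$ alone and is subcritical, as in \cite{BH,FSW}.

For Theorem \ref{thm:above} we show that fast flows can rearrange the pair $(n,\cc)$ at will, and can run a one-dimensional chemotaxis system arbitrarily quickly. Generating new dynamics by large, fast controls is an idea from geometric control theory \cite{AS}. We combine the two operations into a cycle that at least doubles $\int n^p$ on a set of at most half the volume.

\subsection{Notation}
All tori carry the normalized measure, and $\|\cdot\|_p$ is the $L^p$ norm. We write $\avg f(z)$ for the average of $f$ in $x'$, and set $P_0f=f-\overline f$ and $P_{\neq}f=f_{\neq}=f-\avg f$. The total mass of a measure $\nu$ is $|\nu|$. Constants $C$ may change from line to line.

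\section{Road Map}

\subsection{Linear Theory}
Let $I$ be a time interval with left endpoint $s$, and let $f$ be a real or complex function on $I\times\T^d$, smooth in $x$. Define
\[
\EE_I(f)=\sup_{I\times\T^d}\psi,\qquad\text{where}\quad \LL\psi=|\na f|^2\psi,\quad \psi(s)=1 .
\]
Then $\psi\ge1$. By comparison, any supersolution that is at least $1$ at time $s$ gives an upper bound for $\EE_I(f)$.

\begin{lem}\label{lem:E}
The following hold for every flow.
\begin{enumerate}
\item[(a)] $\EE_I(f)$ increases with $I$, and $\EE_{I\cup I'}(f)\le\EE_I(f)\EE_{I'}(f)$ for adjacent intervals.
\item[(b)] If $f$ is a convex combination of $f_1,\dots,f_N$, then $\EE_I(f)\le\max_i\EE_I(f_i)$.
\item[(c)] If $\eta:=\sup_{t\in I}\big\|\int_s^tS_r^t|\na f(r)|^2dr\big\|_\infty\le\frac12$, then $\EE_I(f)\le2$. This applies if $\LL f=0$ and $|f|\le1$. It also applies if $|I|\le1$, $p>d/2$, $|f|\le\epsilon$, $\|\LL f(t)\|_p\le B$ on $I$, and $\epsilon^2+C_0\epsilon B\le1$, where $C_0=C_0(d,p)$.
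\item[(d)] If $f$ is real, $\LL f=0$ and $\osc f(s)<\pi$, then $\EE_I(f)\le1/\cos(\frac12\osc f(s))$.
\end{enumerate}
\end{lem}

Let $U_{A,h}$ be the flow that alternates, on consecutive time intervals of length $h$, between $A(v(z),0)$ and the flow obtained from it by exchanging the coordinates $x_1$ and $z$.

\begin{pro}\label{pro:shear}
Let $v$ be nondegenerate and $U=A(v(z),0)$.
\begin{enumerate}
\item[(a)] If $f\in C^\infty(\T^d)$ and $\avg f=0$, then $\limsup_{A\to\infty}\EE_{[0,\infty)}(S_0^tf)<\infty$.
\item[(b)] For each $t>0$, $\|S_0^tP_{\neq}\|_{L^2\to L^2}\to0$ as $A\to\infty$.
\item[(c)] For each $h>0$, $\tau_*(U_{A,h})\le3h$ if $A$ is large.
\end{enumerate}
\end{pro}

The forced part of the chemical is measured by
\[
\varepsilon(P)=\sup_{t>0}\int_0^t\|S_s^tP\|_{L^p\to L^\infty}\,ds .
\]

\begin{lem}\label{lem:eps}
Let $p>d/2$. Then $\varepsilon(P_0)\to0$ as $\tau_*(U)\to0$, uniformly over all flows. For $U=A(v(z),0)$ with $v$ nondegenerate, $\varepsilon(P_{\neq})\to0$ as $A\to\infty$.
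\end{lem}

\subsection{Nonlinear Theory}
Theorems \ref{thm:shear} and \ref{thm:below} rest on the same criterion.

\begin{pro}\label{pro:crit}
Let $p>d/2$, $\omega>\sqrt p/2$, $\Lambda\ge2$ and $N>0$. There are $\epsilon_0>0$ and $M$, depending only on $d,p,\omega,\Lambda,N$, with the following property. Suppose that $\|n_\ini\|_p\le N$ and that, on the maximal interval of existence, $\cc=\cc_1+\cc_2$ with
\[
\EE_I(\omega\cc_1)\le\Lambda\ \text{ if }|I|\le1,\qquad
\|\cc_2(t)\|_\infty\le\epsilon_0\sup_{s\le t}\|n(s)\|_p,\qquad
\|\LL\cc_2(t)\|_p\le2\|n(t)\|_p .
\]
Then the solution is global and $\sup_t\|n(t)\|_p\le M$.
\end{pro}

\begin{pro}\label{pro:relax}
Let $p>d/2$ and $M>0$. There is $\tau_1(d,p,M)>0$ such that, if $\tau_*(U)\le\tau_1$, every global solution with $\sup_t\|n(t)\|_p\le M$ converges to $(\overline n,\overline\cc)$ exponentially in $L^2$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
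Take $\omega=\sqrt p$ and
\[
\cc_1=\avg\cc+S_0^t(\cc_\ini)_{\neq},\qquad \cc_2=\int_0^tS_s^tn_{\neq}(s)\,ds .
\]
The average solves $(\pa_t-\pa_z^2)\avg\cc=\avg n-\overline n$, and $\|n(t)\|_1\le\|n_\ini\|_1$. On $\T$ we have $\|\pa_ze^{r\pa_z^2}\|_{L^1\to L^4}\le Cr^{-7/8}e^{-r/2}$. Hence
\[
\|\pa_z\avg\cc(t)\|_4\le B:=\|\pa_z\cc_\ini\|_\infty+C\|n_\ini\|_1 .
\]
On functions of $z$, the operator $S_r^t$ is the one-dimensional heat semigroup, which maps $L^2$ to $L^\infty$ with norm at most $C(t-r)^{-1/4}$ for $t-r\le1$. So for $f=2\omega\avg\cc$ and $|I|\le1$, the quantity $\eta$ in Lemma \ref{lem:E}(c) is at most $C\omega^2B^2|I|^{3/4}$. By parts (a) and (c) of that lemma, $\EE_I(2\omega\avg\cc)$ is bounded for $|I|\le1$, independently of $A$.

Proposition \ref{pro:shear}(a) and Lemma \ref{lem:E}(b) now give $\EE_I(\omega\cc_1)\le\Lambda$ for all large $A$, with $\Lambda$ independent of $A$. By Lemma \ref{lem:eps}, $\varepsilon(P_{\neq})\le\epsilon_0$ for large $A$. Proposition \ref{pro:crit} applies.
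\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Choose $\omega>\sqrt p/2$ with $\omega\osc\cc_\ini<\pi$. Let $\cc_1=S_0^t\cc_\ini$ and $\cc_2=\int_0^tS_s^tP_0n(s)\,ds$. Lemma \ref{lem:E}(d) bounds $\EE_{[0,\infty)}(\omega\cc_1)$ independently of the flow. By Lemma \ref{lem:eps}, $\varepsilon(P_0)\le\epsilon_0$ if $\tau_0$ is small. Apply Propositions \ref{pro:crit} and \ref{pro:relax}.
\end{proof}

\subsection{Concentration by Stirring}

\begin{pro}\label{pro:pump}
Under the hypotheses of Theorem \ref{thm:above}, for all $\delta,M>0$ there are a flow and a time $t\le\delta$ such that the solution is smooth on $[0,t]$ and $\|n(t)\|_p>M$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Use Proposition \ref{pro:pump} with $\delta=\tau/4$. After the time $t$, continue the flow by $U_{A,\tau/4}$. By Proposition \ref{pro:shear}(c), the resulting flow has $\tau_*\le\tau$ for large $A$.
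\end{proof}

Section \ref{sec:lin} proves the linear statements, Section \ref{sec:nl} proves Propositions \ref{pro:crit} and \ref{pro:relax}, and Section \ref{sec:pump} proves Proposition \ref{pro:pump}.

\section{Linear Theory}\label{sec:lin}

\subsection{General Flows}
Nash's argument \cite{Nash} uses only the energy identity, which does not see a divergence-free drift. Combined with the spectral gap of $\T^d$, it gives
\begin{equation}\label{nash}
\|S_s^{s+r}P_0\|_{L^p\to L^\infty}\le Cr^{-\frac d{2p}}e^{-r/2},\qquad 1\le p<\infty,
\end{equation}
with $C$ independent of the flow.

\begin{proof}[Proof of Lemma \ref{lem:E}]
Part (a) follows from comparison.

For (b), let $f=\sum\vartheta_if_i$, let $\psi_i=e^{\ell_i}$ be the solution associated with $f_i$, and put $\ell=\sum\vartheta_i\ell_i$. We have $\LL\ell_i=|\na f_i|^2+|\na\ell_i|^2$. By convexity $\LL\ell\ge|\na f|^2+|\na\ell|^2$, so $e^\ell$ is a supersolution.

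The first claim in (c) is Khas'minskii's lemma \cite{Kh}: on compact subintervals, Duhamel's formula gives $\sup\psi\le1+\eta\sup\psi$. For the other claims, apply Duhamel's formula to the identity $\LL|f|^2=-2|\na f|^2+2\,\mathrm{Re}(f^*\LL f)$, where $f^*$ is the complex conjugate. This gives
\[
2\eta\le\sup|f|^2+2\sup|f|\;\sup_{t\in I}\int_s^t\big\|S_r^t|\LL f(r)|\big\|_\infty dr .
\]
If $|I|\le1$ and $p>d/2$, the integral is at most $CB$ by \eqref{nash}.

For (d), let $f_0$ be the midpoint of the range of $f(s)$. By the maximum principle $|f-f_0|\le\frac12\osc f(s)$. The function $\psi=\cos(f-f_0)/\cos(\frac12\osc f(s))$ is at least $1$ and solves $\LL\psi=|\na f|^2\psi$.
\end{proof}

\subsection{Steady Shear Flows}
We use the sharp enhanced dissipation estimate of D.~Wei \cite{Wei}. If $w\in C^\infty(\T;\R)$ has only nondegenerate critical points, there are $C,\delta>0$ such that, for all large $A$,
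\begin{equation}\label{wei}
\|T_t\|_{L^2\to L^2}\le Ce^{-\delta\sqrt A\,t},\qquad T_t:=e^{t(\pa_z^2-iAw)},\quad t\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:shear}]
We first prove (a) for $f=ae^{ik\cdot x}$, where $k=(k',k_d)$ and $k'\ne0$. Put $w=k'\cdot v$. Then
\[
\theta:=S_0^tf=ae^{ik'\cdot x'-|k'|^2t}\,\Theta(t,z),\qquad\Theta(t)=T_te^{ik_dz}.
\]
Let $B_t$ be a Brownian motion with variance $2t$. The Feynman-Kac formula reads
\begin{equation}\label{FK}
T_t\varphi(z)=\mathbb E\Big[\varphi(z+B_t)\exp\Big(-iA\int_0^tw(z+B_r)\,dr\Big)\Big].
\end{equation}
Set $t_1=LA^{-1/2}$, where $L$ is chosen in Step \#2 and $A\ge L^2$.

\step{1}{The interval $[0,t_1]$}
With an independent copy $B'$ of $B$,
\[
|\Theta|^2=\mathbb E\Big[e^{ik_d(B_t-B_t')}\exp\Big(-iA\int_0^t\big(w(z+B_r)-w(z+B_r')\big)dr\Big)\Big].
\]
Since $\mathbb E|B_r-B_r'|\le2\sqrt r$, differentiating in $z$ shows that $\rho=|\theta|^2$ satisfies
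\[
\|\na\rho(t)\|_\infty\le2|a|^2\|w''\|_\infty At^{3/2}.
\]
Also $\LL\rho=-2|\na\theta|^2$. Therefore
\[
\psi=\exp\Big(\frac{|a|^2-\rho}2+\frac14\int_0^t\|\na\rho(r)\|_\infty^2dr\Big)
\]
satisfies $\psi(0)=1$ and $\LL\psi\ge|\na\theta|^2\psi$. As $A^2t_1^4=L^4$, we obtain
\[
\EE_{[0,t_1]}(\theta)\le\exp\big(|a|^2+|a|^4\|w''\|_\infty^2L^4\big).
\]

\step{2}{The interval $[t_1,\infty)$}
Fix $z_0$. Split $e^{ik_dz}=\varphi_1+\varphi_2$, where $\varphi_1$ is the restriction to the arc $|z-z_0|\le\sqrt{Lt_1}$. By \eqref{FK}, $|T_{t_1}\varphi_2(z_0)|\le2e^{-L/4}$. Formula \eqref{FK} also shows that $T_t$ is dominated by the heat semigroup. Together with \eqref{wei}, this gives
\[
\|T_{t_1}\varphi_1\|_\infty\le Ct_1^{-1/4}\|T_{t_1/2}\varphi_1\|_2\le Ct_1^{-1/4}e^{-\delta L/2}(Lt_1)^{1/4}=CL^{1/4}e^{-\delta L/2}.
\]
So we can fix $L$, independently of $A$, such that $\|\theta(t_1)\|_\infty\le1$. Lemma \ref{lem:E}(c) then gives $\EE_{[t_1,\infty)}(\theta)\le2$. With Lemma \ref{lem:E}(a), this proves (a) for one mode.

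\step{3}{Conclusion}
A general $f$ with $\avg f=0$ is the sum of finitely many such modes and a remainder bounded by $\frac12$. It is therefore a convex combination of finitely many modes and a function bounded by $1$. Lemma \ref{lem:E}(b),(c) yields (a).

For (b), the norm of $S_0^t$ on the Fourier mode $k'\neq0$ is at most $e^{-|k'|^2t}$. For each fixed $k'$ it tends to $0$ by \eqref{wei}.

For (c), let $\Pi_i$ be the projection onto functions of $x_i$. By (b), the solution operators over the two phases converge in norm to $e^{h\Delta}\Pi_d$ and $e^{h\Delta}\Pi_1$. Their product, in either order, annihilates mean-zero functions. Every interval of length $3h$ contains two consecutive full phases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eps}]
In both cases $P$ commutes with $S_s^t$ and $P=P_0P$. By \eqref{nash}, for each $r>0$,
\[
\sup_s\|S_s^{s+3r}P\|_{L^p\to L^\infty}\le C_r\sup_s\|S_s^{s+r}P\|_{L^2\to L^2}.
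\]
The right side tends to $0$, by the definition of $\tau_*$ or by Proposition \ref{pro:shear}(b). Since $p>d/2$, the bound \eqref{nash} is integrable in $r$, and dominated convergence finishes the proof.
\end{proof}

\begin{rmk}
The flows of \cite{HeI} also drive the solution to a constant. We recover this in every dimension: for arbitrary data, the conclusions of Theorem \ref{thm:below} hold for $U_{A,h}$ if $h$ is small and $A\ge A_0(h)$. Indeed, Steps \#1 and \#2 apply to a mode with $k'\ne0$ as soon as $t_1\le h$. A mode with $k'=0$ and $k_d\ne0$ solves the heat equation in the first phase, where $\EE\le e^{|a|^2/2}$, and Steps \#1 and \#2 apply to it in the second phase. So $\EE_{[0,\infty)}(\sqrt p\,S_0^t\cc_\ini)$ is bounded independently of $h$ for $A\ge A_0(h)$. The proof of Theorem \ref{thm:below} uses only this bound and the smallness of $\tau_*$.
\end{rmk}

\section{Nonlinear Theory}\label{sec:nl}

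\subsection{The Weighted Estimate}
For $\psi>0$ and $n=f\psi$ with $f>0$, the chain rule gives
\begin{equation}\label{chain}
\LL(f^p\psi)=pf^{p-1}\LL n-(p-1)f^p\LL\psi-p(p-1)\psi f^{p-2}|\na f|^2 .
\end{equation}
For $p=2$ no sign condition on $f$ is needed.

\begin{lem}\label{lem:weight}
Let $p>1$ and $\omega>\sqrt p/2$. Suppose that $\LL n=-\na\cdot(n\na\cc)$ on $[0,T]$, and that $\EE_I(\omega\cc)\le\Lambda$ for all $I\subset[0,T]$ with $|I|\le1$. Then
\[
\sup_{[0,T]}\|n\|_p\le C_*\|n_\ini\|_p,\qquad C_*=C_*(d,p,\omega,\Lambda)\ge1.
\]
\end{lem}

\begin{proof}
For given $\cc$ the equation is linear and preserves positivity. By comparison with the solution starting from $(n_\ini^2+\epsilon^2)^{1/2}$, we may assume $n>0$.

Let $I\subset[0,T]$ have left endpoint $s$ and $|I|\le1$. Let $\LL\psi=\omega^2|\na\cc|^2\psi$ with $\psi(s)=1$, so that $1\le\psi\le\Lambda$. Put $f=n/\psi$ and $Y=\int f^p\psi$. Integrating \eqref{chain} and using Young's inequality,
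\begin{align*}
Y'&=(p-1)\int\psi f^{p-2}\big(-p|\na f|^2+pf\,\na f\cdot\na\cc-\omega^2f^2|\na\cc|^2\big)\\
&\le-\frac{4(p-1)}p\Big(1-\frac p{4\omega^2}\Big)\|\na f^{p/2}\|_2^2 .
\end{align*}
The Sobolev inequality and interpolation give $\|f\|_p^p\le\epsilon\|\na f^{p/2}\|_2^2+C_\epsilon\|f\|_1^p$ for every $\epsilon>0$. Moreover $\|f\|_1\le\|n_\ini\|_1$. Hence $Y'\le-RY+C_R\|n_\ini\|_1^p$ for every $R\ge1$, and
\[
\|n(t)\|_p^p\le\Lambda^{p-1}\big(e^{-R(t-s)}\|n(s)\|_p^p+C_R\|n_\ini\|_1^p\big),\qquad t\in I.
\]
Choose $R$ with $\Lambda^{p-1}e^{-R}\le\frac12$ and iterate over unit intervals.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{pro:crit}]
Fix $\vartheta\in(0,1)$ with $\omega'=\vartheta\omega>\sqrt p/2$, and put $M=2C_*(d,p,\omega',\Lambda)N$. Suppose that $\|n\|_p\le M$ on $[0,T]$. Then $|\cc_2|\le\epsilon_0M$ and $\|\LL\cc_2\|_p\le2M$ there. If $\epsilon_0$ is small, Lemma \ref{lem:E}(c) gives $\EE_I(\frac{\omega'}{1-\vartheta}\cc_2)\le2$ for $I\subset[0,T]$ with $|I|\le1$. Since
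\[
\omega'\cc=\vartheta\,(\omega\cc_1)+(1-\vartheta)\,\frac{\omega'}{1-\vartheta}\cc_2,
\]
Lemma \ref{lem:E}(b) gives $\EE_I(\omega'\cc)\le\Lambda$. Lemma \ref{lem:weight} now improves the bound to $\|n\|_p\le M/2$ on $[0,T]$. By continuity this bound holds as long as the solution exists. Lemma \ref{lem:local} shows that the solution is global.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:relax}]
We may assume $\overline\cc=0$. Put $\tilde n=n-\overline n$, $h=\tau_1\le1$ and $I=[s,s+h]$. By \eqref{nash}, $\limsup_{t\to\infty}\|\cc(t)\|_\infty\le\varepsilon(P_0)M$. So if $\tau_1$ is small, Lemmas \ref{lem:eps} and \ref{lem:E}(c) give $\EE_I(20\cc)\le2$ for all large $s$. Let $\psi\in[1,2]$ be the associated solution. By \eqref{chain} with $p=2$, applied to $\tilde n$,
\[
\frac d{dt}\int\frac{\tilde n^2}\psi\le\int\Big(\frac{n^2}2-400\,\tilde n^2\Big)\frac{|\na\cc|^2}\psi\le\int\big(\overline n^{\,2}-399\,\tilde n^2\big)\frac{|\na\cc|^2}\psi .
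\]
Let $Q=\sup_I\|\tilde n\|_2$, $G=\|\na\cc\|_{L^2(I\times\T^d)}$ and $H=\|\tilde n\na\cc\|_{L^2(I\times\T^d)}$. The last inequality and the energy estimate for $\cc$ give
\[
Q\le2\big(\|\tilde n(s)\|_2+MG\big),\qquad H\le\tfrac1{10}\big(\|\tilde n(s)\|_2+MG\big),\qquad G\le\|\cc(s)\|_2+hQ .
\]
Put $X=\|\tilde n\|_2+20M\|\cc\|_2$. If $4hM\le1$, it follows that $Q\le4X(s)$. The energy estimate for $\tilde n-S_s^t\tilde n(s)$ and Duhamel's formula for $\cc$ yield
\[
\|\tilde n(s+h)\|_2\le\tfrac12\|\tilde n(s)\|_2+H+MG,\qquad\|\cc(s+h)\|_2\le\tfrac12\|\cc(s)\|_2+hQ .
\]
Thus $X(s+h)\le(\frac35+88Mh)X(s)\le\frac45X(s)$ for all large $s$, provided $\tau_1$ is small.
\end{proof}

\section{Concentrating Construction}\label{sec:pump}

This section proves Proposition \ref{pro:pump}. After adding a constant to $\cc$, we may assume that the range of $\cc_\ini$ is $[-K,K]$ with $K>\pi/\sqrt p$. Fix $b\in(\pi/\sqrt p,K)$. Let $\PP_s$ be the solution map of the one-dimensional system
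\begin{equation}\label{fiber}
\pa_sm=\pa_z(\pa_zm-m\,\pa_zc),\qquad\pa_sc=\pa_z^2c,\qquad z\in\T.
\end{equation}
It acts separately on each \emph{fiber} $\{x'\}\times\T$. A \emph{flow map} is the time-one map of a smooth, time-dependent, divergence-free vector field.

\subsection{Fast Operations}
Let $\mathcal R_\delta$ be the $C^\infty$-closure of the set of states $(n,\cc)(t)$, $t\le\delta$, reached from the given data by all possible flows. Call a pair \emph{attainable} if it lies in $\mathcal R_\delta$ for every $\delta>0$.

\begin{lem}\label{lem:fast}
If $(n,c)$ is attainable, then so are $(n,c)\circ\Phi$, for every flow map $\Phi$, and $\PP_s(n,c)$, for every $s>0$.
\end{lem}

\begin{proof}
By continuous dependence, a smooth solution starting in $\mathcal R_\delta$ lies in $\mathcal R_{\delta+t}$ at time $t$. We use this with the following singular limit.

\step{1}{A singular limit}
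Consider, on a fixed interval $[0,s_0]$ and with fixed smooth data,
\begin{equation}\label{eps}
\pa_sn+w\cdot\na n=\sum_jY_j(Y_jn-nY_jc),\qquad\pa_sc+w\cdot\na c=\sum_jY_j^2c+\epsilon(n-\overline n).
\end{equation}
Here $w$ is a fixed smooth vector field, and the vector fields $Y_j$ converge in $C^\infty$ as $\epsilon\to0$. In both applications below, \eqref{eps} is \eqref{PKS} written in other variables.

Fix an integer $\ell>d/2+1$. For any smooth vector field $Y$, integration by parts gives
\[
|\langle f,Yg\rangle_{H^\ell}+\langle Yf,g\rangle_{H^\ell}|\le C\|f\|_{H^\ell}\|g\|_{H^\ell}.
\]
Since $H^\ell$ is an algebra, we obtain, with $C$ independent of $\epsilon$,
\begin{align*}
\frac d{ds}\|c\|_{H^\ell}^2+\sum_j\|Y_jc\|_{H^\ell}^2&\le C\|c\|_{H^\ell}^2+\epsilon^2\|n\|_{H^\ell}^2,\\
\frac d{ds}\|n\|_{H^\ell}^2&\le C\Big(1+\sum_j\|Y_jc\|_{H^\ell}^2\Big)\|n\|_{H^\ell}^2 .
\end{align*}
As long as $\epsilon\|n\|_{H^\ell}\le1$, these bound $c$ and then $n$ independently of $\epsilon$. So for small $\epsilon$ the solution exists on $[0,s_0]$ and is uniformly bounded in $H^\ell$. This holds for every $\ell$. The limit system is triangular and linear in each unknown, so its smooth solution is unique. By compactness, the solutions converge to it in $C^\infty$.

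\step{2}{The two operations}
Take $U=\epsilon^{-1}w(t/\epsilon,x)$ and $s=t/\epsilon$. This gives \eqref{eps} with $Y_j=\sqrt\epsilon\,\pa_j$, and the limit is pure transport by $w$. The elapsed time is $\epsilon$, so the first claim follows.

Next let $\Phi_N(x)=x+N\sin(x_1)e_d$, which is a flow map. Compose the pair with $\Phi_N$, solve \eqref{PKS} with $U=0$ for a time $s/N^2$, and compose with $\Phi_N^{-1}$. The result is the solution of \eqref{eps} with
\[
w=0,\qquad\epsilon=N^{-2},\qquad Y_1=N^{-1}\pa_1+\cos(x_1)\pa_z,\qquad Y_j=N^{-1}\pa_j\quad(j\ge2).
\]
Letting $N\to\infty$, we see that we may run \eqref{fiber} for the time $s\cos^2x_1$ on each fiber. Using $\cos x_1$ in place of $\sin x_1$ in $\Phi_N$, we may run it for a further time $s\sin^2x_1$. The total is $s$.
\end{proof}

\subsection{Joint Laws}
Let $\mathcal A$ be the set of pairs obtained from the data by finitely many of the operations in Lemma \ref{lem:fast}. They are attainable, and they satisfy $n\ge0$ and $|c|\le K$. Let $\BB$ be the closure in $L^1\times L^1$ of
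\[
\{(m,c):\ 0\le m\le n\text{ for some }(n,c)\in\mathcal A\}.
\]
By Fatou's lemma, Proposition \ref{pro:pump} will follow from
\begin{equation}\label{goal}
\sup_{(m,c)\in\BB}\|m\|_p=\infty .
\end{equation}
The \emph{law} of a pair is the image of the underlying measure under that pair.

\begin{lem}\label{lem:B}
If $(m,c)\in\BB$, then $\BB$ also contains:
\begin{enumerate}
\item[(a)] every pair with the same law;
\item[(b)] $(m',c)$, whenever $0\le m'\le m$;
\item[(c)] the fiber average $(\int_\T m\,dz,\int_\T c\,dz)$;
\item[(d)] $\PP_s(m,c)$, provided $\pa_zc\in L^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $\BB$ is invariant under flow maps. By Y.~Brenier and W.~Gangbo \cite{BG}, for $d\ge2$ every measure-preserving map of a cube is a limit in measure of time-one maps of smooth, compactly supported, divergence-free fields. So $\BB$ is invariant under measure-preserving bijections. Now let two pairs have the same law. Partition $\R^2$ into small squares and match the preimages of each square. This gives a measure-preserving bijection, modulo null sets, that carries one pair uniformly close to the other.

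(b) If $m_j\to m$, then $\min(m_j,m')\to m'$.

(c) For $(n,c)\in\mathcal A$, the solution of \eqref{fiber} has $\|\pa_zc(s)\|_\infty\le Ce^{-s}$. The energy estimate for $n$ then shows that $\PP_s(n,c)$ converges to the fiber average as $s\to\infty$. The general case follows from (b) and the continuity of averaging.

(d) Let $(m_j,c_j)\to(m,c)$, with $0\le m_j\le n_j$ and $(n_j,c_j)\in\mathcal A$. By comparison, $\PP_s(m_j,c_j)\in\BB$. Clearly $c_j(s)\to c(s)$ in $L^1$. On each fiber,
\[
e_j(s):=\|\pa_z(c_j-c)(s)\|_{L^\infty_z}\le C\min\big(Ks^{-1/2},\,s^{-1}\|(c_j-c)(0)\|_{L^1_z}\big).
\]
Let $D_j(s)=\|(m_j-m)(s)\|_{L^1(\T^d)}$. Duhamel's formula and conservation of mass on fibers give
\[
D_j(s)\le D_j(0)+C\int_0^s(s-\sigma)^{-1/2}\Big(\|\pa_zc\|_\infty D_j(\sigma)+\int e_j(\sigma)\|m_j(0)\|_{L^1_z}\,dx'\Big)d\sigma .
\]
The inner integral is $O(\sigma^{-1/2})$. It tends to $0$ for each $\sigma>0$, because $e_j(\sigma)\to0$ boundedly in measure and $\|m_j(0)\|_{L^1_z}$ converges in $L^1_{x'}$. So the bounded function $D=\limsup_jD_j$ satisfies $D(s)\le C\int_0^s(s-\sigma)^{-1/2}D(\sigma)\,d\sigma$. Hence $D=0$.
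\end{proof}

Call a finite measure on $[0,\infty)\times[-K,K]$ \emph{available} if it is dominated by the law of a member of $\BB$. Thus any part of an available measure may be discarded. We use Lemma \ref{lem:B} in the following local form.

\begin{lem}\label{lem:rule}
Let $\Omega$ be a standard Borel space with a finite measure. Let $\mu$ be the law of a pair on $\Omega\times\T$, and let $\mu'$ be the law of a pair obtained from it by one of the operations (b), (c), (d). If $\mu_0+\mu$ is available, then so is $\mu_0+\mu'$.
\end{lem}

\begin{proof}
Enlarge $\mu_0$ so that $\mu_0+\mu$ is the law of a member of $\BB$. Realize $\mu_0$ by a pair on some $\Omega_0\times\T$ that is constant on each fiber. The probability space $\Omega\sqcup\Omega_0$ is the image of $\T^{d-1}$ under a measure-preserving map. Pulling back gives a member of $\BB$, by (a). Apply the operation to it; the constant fibers do not change.
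\end{proof}

\subsection{The Amplifier}
The next lemma is the only place where the constant $\pi/\sqrt p$ enters.

\begin{lem}\label{lem:amp}
There is a smooth $g:\T\to[-b,b]$ with the following property. For every $R$ there are $\delta>0$, $L\ge2$, $N\in\mathbb N$ and bounded functions $m_0,\dots,m_N\ge0$ of $(r,z)\in(0,L)\times\T$, equipped with the measure $dr\,dz$, such that:
\begin{enumerate}
\item[(i)] $m_0=\mathbf 1_{(1,2)}(r)$, $\|m_N\|_1\le1$ and $\|m_N\|_p\ge R$;
\item[(ii)] for $k<N$, the law of $(m_{k+1},g)$, restricted to $\{m>0\}$, is dominated by the law of $\PP_\delta(m_k,g)$.
\end{enumerate}
\end{lem}

\begin{proof}
\step{1}{The profile and a test function}
Put $\omega=\pi/(2b)$, so that $\omega^2<p/4$. Then $\frac{p-1}4+\frac{\omega^2}p>\omega^2$, and we can choose $\omega_1>\omega$ with
\[
\kappa:=\frac{p-1}4+\frac{\omega^2}p-\omega_1^2>0 .
\]
Mollify $\cos(\omega_1c)\mathbf 1_{\{|c|\le\pi/2\omega_1\}}$. This gives $0\le\chi\in C_c^\infty(-b,b)$, not identically zero, with $\chi''+\omega_1^2\chi\ge0$. Let $q(c)=q_0e^{-pc/2}\cos(\omega c)$. It is positive on $(-b,b)$ and satisfies
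\begin{equation}\label{q}
\frac{q'}q+\frac{q''}{pq}=-\frac p4-\frac{\omega^2}p .
\end{equation}
If the constant $q_0$ is large, there are a smooth $g:\T\to[-b,b]$ and a closed arc $J$ on which $g'=q(g)>0$, such that $\supp\chi$ lies in the interior of $g(J)$.

Define $G(c)=e^{-c/2}\chi(c)$. Let $h=(G/q)\circ g$ on $J$ and $h=0$ elsewhere. On $J$ put $w=g''/g'=q'(g)$, and set
\[
\mathcal Mh=h''+(g'+w)h'+\Big(1-\frac1p\Big)w'h .
\]
In the variable $c=g(z)$ we have $\pa_z=q\,\pa_c$. A direct computation, followed by \eqref{q}, gives
\begin{align*}
\mathcal Mh&=q\Big[G''+G'-\Big(\frac{q'}q+\frac{q''}{pq}\Big)G\Big]\\
&=qe^{-c/2}\Big[\chi''+\Big(\frac{p-1}4+\frac{\omega^2}p\Big)\chi\Big]\ \ge\ \kappa q^2h .
\end{align*}
Hence $\mathcal Mh\ge\sigma h$ on $\T$ for some $\sigma>0$.

\step{2}{The scheme}
Fix a closed arc $J_1$ in the interior of $J$ that contains $\supp h$ in its interior. Let $g_\delta=e^{\delta\pa_z^2}g$. For small $\delta$, the map $\gamma=(g|_J)^{-1}\circ g_\delta$ is defined on $J_1$, and $\gamma(z)=z+\delta w(z)+O(\delta^2)$ in $C^\infty$. The map
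\[
\Gamma(r,z)=\big(r/\gamma'(z),\,\gamma(z)\big)
\]
is injective and measure-preserving on $(0,\infty)\times J_1$.

Write $\PP_\delta(m,g)=(Qm,g_\delta)$. Starting from $m_0$, define $m_{k+1}$ by $m_{k+1}\circ\Gamma=Qm_k$ on $(0,\infty)\times J_1$, and by $m_{k+1}=0$ off the image of $\Gamma$. Since $g\circ\gamma=g_\delta$, property (ii) holds, and $\|m_k\|_1\le1$.

Let $T\ge1$ and $\delta=T/N$. As $\gamma'=1+O(\delta)$, all $m_k$ with $k\le N$ are supported in $e^{-C_1T}\le r\le2e^{C_1T}$, where $C_1$ is independent of $T$ and $N$. Take $L=3e^{C_1T}$.

\step{3}{Growth}
Let $I_k=\iint m_k\,r^{1/p-1}h(z)\,dr\,dz$, so that $I_0>0$. Changing variables by $\Gamma$,
\[
I_{k+1}=\iint(Qm_k)\,r^{1/p-1}h_\delta\,dr\,dz,
\]
where, in $C^\infty(\T)$,
\[
h_\delta=(\gamma')^{1-1/p}\,h\circ\gamma=h+\delta\Big(wh'+\Big(1-\frac1p\Big)w'h\Big)+O(\delta^2).
\]
Along \eqref{fiber} we have $\frac d{ds}\int m\varphi\,dz=\int m(\varphi''+\pa_zc\,\varphi')\,dz$. Using this identity twice gives, for $m\ge0$,
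\[
\int(Qm)\varphi\,dz=\int m\big(\varphi+\delta(\varphi''+g'\varphi')\big)dz+O\big(\delta^2\|\varphi\|_{C^4}\|m\|_{L^1_z}\big).
\]
Therefore
\[
I_{k+1}\ge\iint m_k\,r^{1/p-1}(h+\delta\mathcal Mh)\,dr\,dz-Ce^{C_1T}\delta^2\ge(1+\sigma\delta)I_k-Ce^{C_1T}\delta^2 .
\]
For fixed $T$ and large $N$, this yields $I_N\ge\frac12e^{\sigma T}I_0$. On the other hand, H\"older's inequality gives
\[
I_N\le\|h\|_\infty\|m_N\|_p\Big(\int_{e^{-C_1T}}^{2e^{C_1T}}\frac{dr}r\Big)^{1-1/p}\le CT\|m_N\|_p .
\]
Taking $T$ large proves (i).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{pro:pump}]
We prove \eqref{goal}. Each operation on measures below is an application of Lemma \ref{lem:rule}. To \emph{mix} means to apply (c) to fibers that take two values. A measure carried by $\{m=0\}$ is called \emph{blank}.

\step{1}{Reservoirs}
Choose disjoint sets of positive measure $E_\pm\subset\{\pm\cc_\ini>b\}$ and $E_0\subset\{n_\ini>0\}$. On each of $E_\pm$, lower $m$ to zero and average. We find $b_+>b$, $b_-<-b$ and $\rho>0$ such that $\mu_*+2\rho\beta$ is available. Here $\mu_*$ is the law of the data on $E_0$, and
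\[
\beta=\delta_{(0,b_+)}+\delta_{(0,b_-)} .
\]
By mixing, any blank measure of mass $a$ with $c\in[b_-,b_+]$ can be made from $a\beta$. We say that it \emph{costs} $a$.

\step{2}{Dilution}
Let $\varkappa$ be the law of $g$. Fix $\vartheta\in(0,1)$ so small that
\[
\frac{c^*-\vartheta c}{1-\vartheta}\in[b_-,b_+]\qquad\text{whenever }|c^*|\le b,\ |c|\le K .
\]
Mix a state $(m,c)$ with the blank state $(0,\frac{c^*-\vartheta c}{1-\vartheta})$ in the proportions $\vartheta$ and $1-\vartheta$. The result is $(\vartheta m,c^*)$. Now let $c^*$ be distributed according to $\varkappa$. At a cost of at most $|\nu|/\vartheta$, any measure with $m$-marginal $\nu$ is turned into $\nu^\vartheta\otimes\varkappa$, where $\nu^\vartheta$ is $\vartheta^{-1}$ times the image of $\nu$ under $m\mapsto\vartheta m$.

Applying this to a small multiple of $\mu_*$, we see that $\nu_0\otimes\varkappa+\rho\beta$ is available for some nonzero measure $\nu_0$ on $(0,\infty)$. We may take $|\nu_0|$ as small as we like.

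\step{3}{One cycle}
Apply Lemma \ref{lem:amp} with $R$ so large that $\vartheta^{p-1}\big(R^p-(2/\vartheta)^{p-1}\big)\ge2$. Let $\varrho$ be the image, under $\vartheta m_N$, of the measure $\vartheta^{-1}dr\,dz$ restricted to $\{\vartheta m_N\ge2\}$. Since $\|m_N\|_1\le1$,
\[
|\varrho|\le\frac12,\qquad\int\lambda^p\,d\varrho(\lambda)=\vartheta^{p-1}\iint_{\{m_N\ge2/\vartheta\}}m_N^p\,dr\,dz\ge2 .
\]

Suppose we have $\nu\otimes\varkappa$, with $\nu$ a measure on $(0,\infty)$. Let $\mu_k$ be the law of $(\lambda m_k(r,z),g(z))$ under $d\nu(\lambda)\,dr\,dz$. Then $\mu_0$ is $\nu\otimes\varkappa$ plus a blank measure. The system \eqref{fiber} is linear in $m$. So by Lemma \ref{lem:amp}(ii), we pass from $\mu_k$ to $\mu_{k+1}$ by applying $\PP_\delta$, discarding a part, and adding a blank measure. Each of these blank measures costs at most $L|\nu|$.

Finally, keep only the part of $\mu_N$ that comes from $\{\vartheta m_N\ge2\}$, and dilute it. We obtain $\nu'\otimes\varkappa$, where $\nu'$ is the image of $\nu\otimes\varrho$ under multiplication. Thus
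\[
|\nu'|\le\frac12|\nu|,\qquad\int\lambda^p\,d\nu'\ge2\int\lambda^p\,d\nu .
\]
The cycle costs at most $B|\nu|$, where $B=(N+1+\vartheta^{-1})L$ does not depend on $\nu$.

\step{4}{Iteration}
Choose $\nu_0$ with $2B|\nu_0|\le\rho$ and repeat the cycle. The total cost never exceeds $\sum_{j\ge0}2^{-j}B|\nu_0|\le\rho$, so the reservoirs are never exhausted. After $j$ cycles, we have an available measure with $\int m^p\ge2^j\int\lambda^p\,d\nu_0$. This proves \eqref{goal}.
\end{proof}

\appendix
\section{General Lemmas}

\begin{lem}\label{lem:local}
For any flow and any smooth data, \eqref{PKS} has a unique maximal smooth solution on some interval $[0,T_{\max})$. On compact subintervals it depends continuously on the data in $C^\infty$, and $\|n(t)\|_1\le\|n_\ini\|_1$. If $\|n(t)\|_p$ is bounded on $[0,T_{\max})$ for some $p>d/2$, then $T_{\max}=\infty$.
\end{lem}

\begin{proof}
The mild formulation is
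\begin{align*}
n(t)&=e^{t\Delta}n_\ini-\int_0^te^{(t-s)\Delta}\na\cdot\big(n(U+\na\cc)\big)\,ds,\\
\na\cc(t)&=e^{t\Delta}\na\cc_\ini+\int_0^t\na e^{(t-s)\Delta}(n-U\cdot\na\cc)\,ds .
\end{align*}
The standard contraction argument for $(n,\na\cc)\in L^\infty\times L^\infty$, together with parabolic regularity, gives local well-posedness. It also shows that the solution continues as long as these two norms are bounded. The $L^1$ bound follows from comparison and the divergence form of the equation.

Suppose that $T_{\max}<\infty$ and that $\|n\|_p$ is bounded. Since $p>d/2$, there is $q>\max(d,p)$ with $\frac1p-\frac1q<\frac1d$. The second formula and the singular Gr\"onwall inequality bound $\|\na\cc\|_q$. In the first formula the kernel $(t-s)^{-\frac12-\frac d{2q}}$ is integrable, so $\|n\|_\infty$ is bounded. The second formula then bounds $\|\na\cc\|_\infty$, which is a contradiction.
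\end{proof}

\end{document}
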